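# Determinants of discrete tori by the trapezoidal rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chinta, Jorgenson and Karlsson proved that the zeta-regularized determinant of a real torus gives the constant term in the asymptotics of the log-determinants of approximating discrete tori. We give a short proof, for all dimensions and all sublattices of $\mathbb Z^d$. Up to explicit terms, the difference of the two log-determinants is a Riemann sum of one fixed periodic function. That function has $d+1$ integrable derivatives, and the theorem follows. The argument also gives a uniform error bound and a complete asymptotic expansion.

## 1. Introduction

Let $L\subset\mathbb R^d$ be a lattice of full rank, with dual lattice $L^*$, covolume $V$, and shortest nonzero vector of length $\ell$. A prime on a sum or product means that the index $0$ is omitted. Put $\mathbb T=\mathbb R^d/\mathbb Z^d$ and

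$$
\lambda(\xi)=\sum_{j=1}^d 4\sin^2(\pi\xi_j),\qquad q(\xi)=4\pi^2|\xi|^2,\qquad c_d=\int_{\mathbb T}\log\lambda(\xi)\,d\xi .
$$

The integral converges absolutely, since $16|\xi|^2\le\lambda(\xi)\le 4d$ on $[-\frac12,\frac12]^d$.

The Laplacian of the real torus $\mathbb R^d/L$ has zeta function
$$\zeta_L(s)={\sum_{v\in L^*}}'\,q(v)^{-s},\qquad \operatorname{Re}s>d/2 .$$
Its regularized log-determinant is $-\zeta_L'(0)$, defined by analytic continuation.

If $L\subset\mathbb Z^d$, the characters of $\mathbb Z^d/L$ diagonalize the nearest-neighbour Laplacian of this discrete torus. The product of its nonzero eigenvalues is
$$D(L)={\prod_{\xi\in L^*/\mathbb Z^d}}'\,\lambda(\xi).$$
By Kirchhoff's theorem, $D(L)/V$ is the number of spanning trees.

**Theorem A (Chinta–Jorgenson–Karlsson).** *Let $d\ge1$, and let $N_u$ be integer $d\times d$ matrices with $N_u/u\to A\in GL_d(\mathbb R)$ as $u\to\infty$. Then*

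$$
\log D(N_u\mathbb Z^d)=c_d\,|\det N_u|+\log u^2-\zeta_{A\mathbb Z^d}'(0)+o(1).
$$

*Moreover, with the Bessel function $I_0(t)=\int_0^1e^{t\cos 2\pi y}\,dy$,*

$$
c_d=\log 2d-\int_0^\infty e^{-2dt}\bigl(I_0(2t)^d-1\bigr)\frac{dt}{t}. \tag{1}
$$

For diagonal matrices this is the Main Theorem of [CJK1]. The general case is in [CJK2].

### Previous work

The leading term was known earlier; see [Ka] for $d=2$ and [BP] in general. For rectangular tori in dimension two, the constant term is due to Barber and to Duplantier and David (see [DD]). Expansions to all orders in that case are in [IIH, IKe].

I know of two earlier methods in arbitrary dimension.

* **Heat kernels** [CJK1, CJK2], surveyed in [CJKS]. The determinant is written as an integral of a series of products of Bessel functions. One then needs uniform Bessel bounds (derived from estimates of Pal'tsev), a local limit theorem, and separate dominated convergence arguments for small and large times.
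* **Resolvents** [Ve], written out for equal side lengths. The constant term is identified using iterated Euler–Maclaurin summation, a polyhomogeneous expansion of the resolvent trace, and a theorem on interchanging regularized limits and integrals.

Izyurov and Khristoforov [IKh] extend the first method to general triangulated and quadrangulated surfaces, using the functional central limit theorem and a parabolic Harnack inequality. Related expansions of spectral zeta functions are in [FK, MV].

### What is new

The main contribution is the proof in Section 2. It gives the following uniform statement, from which Theorem A follows by scaling. Put
$$R(L)=\log D(L)-c_dV+\zeta_L'(0).$$

**Theorem 1.** *For each $d\ge1$ there is a constant $C_d$ such that every sublattice $L\subset\mathbb Z^d$ of finite index satisfies*
$$|R(L)|\le C_d\,V\ell^{-d-1}.$$

The proof uses no discrete heat kernel, Bessel estimate, limit theorem or Euler–Maclaurin formula. It consists of an exact identity and a Taylor estimate for one function that does not depend on $L$. Beyond calculus and elementary Fourier series, it needs only Poisson summation for a Gaussian and the power series of the exponential integral.

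Section 3 is not needed for Theorem A. It refines Theorem 1 to an expansion of all orders, and it gives a corrected form of the two-dimensional refinement stated in [CJK1]. To my knowledge, this proof of Theorem A is new, as are the estimates uniform over all sublattices in every dimension.

The tools are classical. The splitting in Step 1 is due to Riemann and Epstein [Ep], and its use for isolating singularities of lattice sums is Ewald's method [Ew]. Subtracting a singularity and then estimating a Riemann sum by Fourier analysis is standard in numerical analysis. For sums with point singularities see, for example, [Ly, BK] and [GL, Appendix B].

## 2. The proof

Let
$$p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t},\qquad E(y)=\int_1^\infty e^{-ty}\,\frac{dt}{t}\quad(y>0).$$
The function $E$ and all its derivatives decay exponentially at infinity. With $\gamma$ denoting Euler's constant, we have [AS, 5.1.11]

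$$
E(y)+\log y=-\gamma-\sum_{k\ge1}\frac{(-y)^k}{k\cdot k!}. \tag{2}
$$

### Step 1. The real torus

Poisson summation gives $\sum_{v\in L^*}e^{-tq(v)}=V\sum_{x\in L}p_t(x)$. Apply this on $0<t<1$ in the formula $\Gamma(s)\zeta_L(s)=\int_0^\infty\sum_v' e^{-tq(v)}\,t^{s-1}dt$. The result is the usual continuation of $\zeta_L$:

$$
\Gamma(s)\zeta_L(s)=-\frac1s+\frac{V(4\pi)^{-d/2}}{s-d/2}
+{\sum_{v\in L^*}}'\int_1^\infty e^{-tq(v)}t^{s-1}dt
+V{\sum_{x\in L}}'\int_0^1p_t(x)\,t^{s-1}dt .
$$

The terms of both series have Gaussian decay, locally uniformly in $s\in\mathbb C$ and in a basis of $L$. Since $1/\Gamma(s)=s+\gamma s^2+\cdots$, we get $\zeta_L(0)=-1$ and

$$
\zeta_L'(0)=-\gamma+{\sum_{v\in L^*}}'E(q(v))-\kappa V+V{\sum_{x\in L}}'\,b(x), \tag{3}
$$

where
$$\kappa=\frac2d(4\pi)^{-d/2},\qquad b(x)=\int_0^1p_t(x)\,\frac{dt}t .$$
In particular, $\zeta_L'(0)$ depends continuously on a basis of $L$. Note also that $b(x)=O(e^{-|x|^2/8})$ for $|x|\ge1$.

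### Step 2. The singularities cancel

The summands $\log\lambda$ in $\log D(L)$ and $E(q)$ in (3) have opposite logarithmic singularities. We therefore add them. Define a smooth function on $\mathbb T\setminus\{0\}$ by

$$
g(\xi)=\log\lambda(\xi)+\sum_{m\in\mathbb Z^d}E\bigl(q(\xi+m)\bigr).
$$

By (2), near $0$ it is the sum of $h=\log(\lambda/q)$ and a smooth function. We claim that for every $n\ge0$ and every $j$,

$$
\partial_j^n h(\xi)=O(|\xi|^{2-n})\qquad(0<|\xi|\le\tfrac12). \tag{4}
$$

To see this, let $\sigma(y)=(\sin(\pi y)/\pi y)^2$. This function is smooth, even and positive on $(-1,1)$, with $\sigma(0)=1$. Hence

$$
H(r,\omega):=h(r\omega)=\log\Bigl(|\omega|^{-2}\sum_{i=1}^d\omega_i^2\,\sigma(r\omega_i)\Bigr)
$$

is smooth on $\{\omega\ne0,\ |r\omega|<1\}$, including at $r=0$. It is even in $r$ and vanishes at $r=0$, and the same is true of its $\omega$-derivatives. By Taylor's theorem,
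$$r^n(\partial_j^nh)(r\omega)=\partial_{\omega_j}^nH(r,\omega)=O(r^2)$$
uniformly for $|\omega|=1$ and $0<r\le\frac12$. This is (4).

By (2) and the case $n=0$ of (4), $g$ extends continuously to $\mathbb T$, with

$$
g(0)=-\gamma+{\sum_{m\in\mathbb Z^d}}'E(q(m)). \tag{5}
$$

By the case $n=d+1$, we have $\partial_j^{d+1}g=O(|\xi|^{1-d})$ near $0$, so this derivative is integrable.

Now integrate by parts $d+1$ times in $\xi_j$ in the Fourier coefficient $\hat g(x)=\int_{\mathbb T}g(\xi)e^{-2\pi ix\cdot\xi}d\xi$. There are no boundary terms. Indeed, for $d\ge2$ almost every circle in the $j$-th direction misses $0$, and for $d=1$ the function $h=\log\sigma$ is smooth at $0$. Thus $|2\pi x_j|^{d+1}|\hat g(x)|\le\|\partial_j^{d+1}g\|_{L^1}$ for each $j$, and so

$$
\hat g(x)=O(|x|^{-d-1}). \tag{6}
$$

### Step 3. The trapezoidal rule

We compute $S=\sum_{\xi\in L^*/\mathbb Z^d}g(\xi)$ in two ways.

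First, the points $\xi+m$ run exactly once through $L^*$. So the definition of $g$, together with (5) and (3), gives

$$
S=\log D(L)-\gamma+{\sum_{v\in L^*}}'E(q(v))
=\log D(L)+\zeta_L'(0)+\kappa V-V{\sum_{x\in L}}'\,b(x).
$$

Second, by (6) the continuous function $g$ is the sum of its absolutely convergent Fourier series. The sum of $e^{2\pi ix\cdot\xi}$ over $\xi\in L^*/\mathbb Z^d$ is $V$ if $x\in L$, and $0$ for all other $x\in\mathbb Z^d$. Hence
$$S=V\sum_{x\in L}\hat g(x).$$
The coefficient at $x=0$ is

$$
\hat g(0)=c_d+\int_{\mathbb R^d}E(q(v))\,dv=c_d+\int_1^\infty(4\pi t)^{-d/2}\frac{dt}t=c_d+\kappa .
$$

Comparing the two expressions for $S$ gives the exact identity

$$
\boxed{\;R(L)=V{\sum_{x\in L}}'\,a(x),\qquad a(x):=\hat g(x)+b(x)=O(|x|^{-d-1}).\;} \tag{7}
$$

The function $a$ does not depend on $L$.

Finally, the open balls of radius $\ell/2$ about the points $x\in L\setminus\{0\}$ are disjoint, and the ball about $x$ lies in $\{\ell/2\le|y|\le\frac32|x|\}$. So for $n>d$,

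$$
{\sum_{x\in L}}'\,|x|^{-n}\le C\,\ell^{-d}\int_{|y|\ge\ell/2}|y|^{-n}dy=C'\ell^{-n}, \tag{8}
$$

with constants depending only on $d$ and $n$. Theorem 1 follows from (7) and (8). ∎

### Deduction of Theorem A

Let $M_u=(N_u/u)\mathbb Z^d$ and $L=uM_u$. Since $N_u/u$ tends to an invertible matrix, $V=O(u^d)$ and $\ell\ge cu$ for some $c>0$ and all large $u$. So Theorem 1 gives $R(L)=O(1/u)$.

Next, $\zeta_L(s)=u^{2s}\zeta_{M_u}(s)$ and $\zeta_{M_u}(0)=-1$. By the continuity noted in Step 1,

$$
-\zeta_L'(0)=\log u^2-\zeta_{M_u}'(0)=\log u^2-\zeta_{A\mathbb Z^d}'(0)+o(1).
$$

This proves the asymptotic formula.

To obtain (1), integrate Frullani's identity
$$\log\frac{\lambda}{2d}=\int_0^\infty\bigl(e^{-2dt}-e^{-t\lambda}\bigr)\frac{dt}t$$
over $\mathbb T$, using $\int_{\mathbb T}e^{-t\lambda}=e^{-2dt}I_0(2t)^d$. Fubini's theorem applies because the integrand has constant sign in $t$ for each $\xi$, and $\log\lambda$ is integrable. ∎

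## 3. Supplement: the expansion to all orders

Keeping more terms of the Taylor expansion in Step 2 gives more terms of $R(L)$.

**Theorem 2.** *Let $d\ge2$. There are continuous functions $a_1,a_2,\dots$ on $\mathbb R^d\setminus\{0\}$, with $a_k$ homogeneous of degree $-d-2k$, such that for every $K\ge0$ and every sublattice $L\subset\mathbb Z^d$ of finite index,*

$$
R(L)=V\sum_{k=1}^K{\sum_{x\in L}}'\,a_k(x)+O_{d,K}\bigl(V\ell^{-d-2K-2}\bigr).
$$

*The first of these functions is*

$$
a_1(x)=-\frac{\Gamma(d/2+3)}{3\pi^{d/2}}\,\frac{P(x)}{|x|^{d+6}},\qquad P(x)=\sum_{j=1}^dx_j^4-\frac{3}{d+2}|x|^4 .
$$

In particular $R(L)=O(V\ell^{-d-2})$. So the error in Theorem A is $O(u^{-2})$ once $A$ is replaced by $N_u/u$.

*Proof.* Let $h_k(\omega)$ be the Taylor coefficient of $r^{2k}$ in $H(r,\omega)$. It is smooth for $\omega\neq0$. It is homogeneous of degree $2k$, because $H(r,t\omega)=H(tr,\omega)$. The proof of (4), applied to $H-\sum_{k=1}^Kr^{2k}h_k$, gives

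$$
\partial_j^n\Bigl(h-\sum_{k=1}^Kh_k\Bigr)=O(|\xi|^{2K+2-n}).
$$

Fix a smooth function $\chi$ that is compactly supported in $|\xi|<\frac12$ and equals $1$ near $0$. Regard $g-\chi\sum_{k=1}^Kh_k$ as a function on $\mathbb T$. Its derivatives $\partial_j^n$ are integrable for $n=d+2K+1$. Integrating by parts as in Step 2, and using the rapid decay of $b$, we get

$$
a(x)=\sum_{k=1}^K\widehat{\chi h_k}(x)+O(|x|^{-d-2K-1}), \tag{9}
$$

where the hat now denotes the Fourier transform on $\mathbb R^d$.

Let $a_k$ be the Fourier transform of the tempered distribution $h_k$, restricted to $x\ne0$. It is homogeneous of degree $-d-2k$. For all large $n$ the derivatives $\partial_j^n((1-\chi)h_k)$ are integrable on $\mathbb R^d$. Hence $a_k-\widehat{\chi h_k}$ is a continuous function away from $0$ and decays faster than any power of $|x|$.

We may therefore replace $\widehat{\chi h_k}$ by $a_k$ in (9). Doing so with $K+1$ in place of $K$, and absorbing $a_{K+1}$ into the error, gives

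$$
a(x)=\sum_{k=1}^Ka_k(x)+O(|x|^{-d-2K-2}).
$$

The expansion now follows from (7) and (8).

It remains to compute $a_1$. Since $\sigma(y)=1-\pi^2y^2/3+\cdots$,

$$
h_1(\xi)=-\frac{\pi^2}{3}\frac{\sum_j\xi_j^4}{|\xi|^2}=-\frac{4\pi^4}{3}\,\frac{P(\xi)}{q(\xi)}-\frac{\pi^2}{d+2}|\xi|^2 .
$$

The last term has Fourier transform supported at $0$. The polynomial $P$ is harmonic and homogeneous of degree $4$. So Hecke's identity [SW, Ch. IV, §3] shows that $Pe^{-tq}$ has Fourier transform $(4\pi t)^{-4}Pp_t$.

Integrate over $\varepsilon<t<1/\varepsilon$ and let $\varepsilon\to0$. The integrals of $Pe^{-tq}$ are dominated by $|P|/q$, so they converge to $P/q$ as tempered distributions. Their transforms converge locally uniformly on $x\ne0$. Thus, for $x\ne0$,

$$
\widehat{P/q}\,(x)=P(x)\int_0^\infty(4\pi t)^{-4}p_t(x)\,dt=\frac{\Gamma(d/2+3)}{4\pi^{d/2+4}}\,\frac{P(x)}{|x|^{d+6}} .
$$

This gives the formula for $a_1$. ∎

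### Dimension two

Let $L=n_1\mathbb Z\times n_2\mathbb Z$ and $y=n_2/n_1$. We use two classical evaluations. The first is $c_2=4G/\pi$, where $G$ is Catalan's constant [Ka]. The second is Kronecker's limit formula (see [OPS]),
$$-\zeta_L'(0)=\log(n_1n_2)+\log\bigl(y\,\eta(iy)^4\bigr),$$
where $\eta$ is Dedekind's eta function.

**Corollary 3.** *For every $K\ge0$, uniformly for $y$ in compact subsets of $(0,\infty)$,*

$$
\log D(L)=\frac{4G}{\pi}n_1n_2+\log(n_1n_2)+\log\bigl(y\,\eta(iy)^4\bigr)+\sum_{k=1}^K\frac{f_k(y)}{(n_1n_2)^k}+O\bigl((n_1n_2)^{-K-1}\bigr),
$$

*where $f_k(y)=\sum_{m\in\mathbb Z^2}'a_k(m_1y^{-1/2},m_2y^{1/2})$. In particular,*

$$
f_1(y)=-\frac{\pi^3}{90}\,y^2E_4(iy)<0,\qquad E_4(iy)=1+240\sum_{n\ge1}\frac{n^3}{e^{2\pi ny}-1}.
$$

*Proof.* The expansion follows from Theorem 2 and the homogeneity of the $a_k$. With $z=x_1+ix_2$ we have $P(x)=\frac14\operatorname{Re}z^4$, so $a_1(x)=-\frac1{2\pi}\operatorname{Re}z^{-4}$. The formula for $f_1$ then follows from the Eisenstein series identity $\sum'_{m\in\mathbb Z^2}(m_1+im_2y)^{-4}=\frac{\pi^4}{45}E_4(iy)$. ∎

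Expansions of this form are known from [IIH, IKe]. Corollary 3 also supplies the "Main Theorem in the case $d=2$" of [CJK1] (version of 2 November 2009), with two necessary corrections.

1. The corrections there are said to begin at order $u^{-3}$. Since $f_1<0$, they begin at order exactly $u^{-2}$, even when $n_1=n_2=u$.
2. An expansion with a power error term must use the actual ratio $n_2/n_1$ rather than its limit, which may be approached arbitrarily slowly.

Neither point affects Theorem A.
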